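\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Local conjugations and gapped quantum lattice systems: subpolynomial bond dimension of the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quantum spin systems with finite-range interactions on a cube of $N$ sites in any dimension $d\ge2$. Suppose that the Hamiltonian is joined, by a uniformly gapped analytic path, to one whose ground state is a projected entangled pair state (PEPS) of bounded bond dimension, for instance a product state. We prove that its ground state is within distance $\delta$ of a PEPS of bond dimension $\exp(C\log^{\alpha}(N/\delta))$, for every $\alpha>(2d+1)/(2d+2)$. The bond dimension therefore grows more slowly than any power of $N/\delta$. No coupling is assumed to be small, and only the gap of the full Hamiltonian is used. We also show that the exponent cannot be lowered below $1/d$. The proof restricts the local generators of the spectral flow to low energies, expands the resulting conjugations in complex coupling constants, and spreads the expansion coefficients over many parallel bonds.
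\end{abstract}

\section{Introduction: Models and Results}

This paper concerns the size of the tensors needed to represent a gapped ground state. For chains, Hastings \cite{H2} showed that matrix product states of polynomial bond dimension suffice. Arad, Kitaev, Landau and Vazirani \cite{AKLV} then found that much less is needed: at error $1/\mathrm{poly}(N)$, the logarithm of the bond dimension is at most $(\log N)^{3/4+o(1)}$. Our aim is to prove that the bond dimension is subpolynomial in every higher dimension as well, along any gapped analytic path that starts from a PEPS \cite{VC}.

The question matters because the cost of PEPS algorithms is a high power of the bond dimension. Its counterpart for Gibbs states was raised in \cite{KAA}.

The general bounds available for $d\ge2$ are polynomial or larger. Under a hypothesis on the density of states, quasi-polynomial bounds follow from \cite{H1} and \cite{MSVC}. The use of quasi-adiabatic continuation to describe ground states along a gapped path goes back to \cite{HW} and \cite{Os}; applied directly, it also gives quasi-polynomial bounds. Polynomial bounds for gapped free fermions are proved in \cite{CT}. The strongest general result known to us is that of \cite{OAI}: \emph{the unique ground state of a uniformly gapped nearest-neighbor Hamiltonian on an $L\times L$ square is within distance $1/L$ of a PEPS whose bond dimension is polynomial in $L$.} That theorem needs no path, so our result does not contain it. When a path exists, we obtain a subpolynomial bound, and we obtain it in all dimensions.

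\subsection{The class of lattice Hamiltonians}\label{models}

Let $d\ge2$, $L\ge2$, $\Lambda:=\{1,\dots,L\}^d$ and $N:=L^d$. For $X\subseteq\Lambda$ we set $\mathcal H_X:=\bigotimes_{x\in X}\mathbb C^q$, and we write $B_x(r):=\{y\in\Lambda:|y-x|_\infty\le r\}$. We consider Hamiltonians
\begin{equation}
H(s)=\sum_{x\in\Lambda}h_x(s),\qquad s\in[0,1],
\end{equation}
with the following properties, where $R\ge1$ and $\varrho,\Delta>0$ are fixed.
\begin{enumerate}
\item[i)] The operator $h_x(s)$ is self-adjoint and supported in $B_x(R)$. It extends holomorphically to the complex $\varrho$-neighborhood of $[0,1]$, where $\|h_x(s)\|\le1$.
\item[ii)] For some $g$, the eigenvalues $E_1(s)\le E_2(s)\le\dots$ of $H(s)$ satisfy
\begin{equation}
E_g(s)-E_1(s)\le1,\qquad E_{g+1}(s)-E_g(s)\ge\Delta,\qquad s\in[0,1].
\end{equation}
\end{enumerate}
We denote by $P(s)$ the spectral projection for the lowest $g$ eigenvalues. The case $g=1$ is that of a unique gapped ground state. The Hamiltonians may be frustrated and need not be translation invariant. Nothing is assumed about the spectra of subsystems.

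A \emph{PEPS} of bond dimension $D$ is a vector $\sum_{\omega}\bigotimes_{x}v_x(\omega)$. Here $\omega$ runs over the maps from the nearest-neighbor edges of $\Lambda$ to $\{1,\dots,D\}$, and $v_x(\omega)\in\mathbb C^q$ depends only on the values of $\omega$ on the edges at $x$. A \emph{PEPO} is an operator of the same form, with $q\times q$ matrices $v_x(\omega)$.

\subsection{Main result}

Our main result is proved in Sect.~\ref{final}; see Theorem \ref{main}.

\medskip\noindent\textbf{Theorem.} \emph{Assume i) and ii), and let $\alpha>\frac{2d+1}{2d+2}$. Suppose that every vector in the range of $P(0)$ is a PEPS of bond dimension $D_0$. Then, for $e^{-L}\le\delta\le\frac12$, every unit vector in the range of $P(1)$ is within distance $\delta$ of a PEPS of bond dimension
\begin{equation}\label{bound}
D\le D_0\exp\big(C\log^{\alpha}(N/\delta)\big),
\end{equation}
where $C$ depends only on $d,q,R,\varrho,\Delta$ and $\alpha$.}

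\medskip
In two dimensions, and at error $1/\mathrm{poly}(N)$, this gives $\log D\le(\log N)^{5/6+o(1)}$ when $D_0$ is bounded. This is the case if $H(0)$ has a unique product ground state. It is also the case if $H(0)$ is a frustration-free commuting projector Hamiltonian with bounded degeneracy, such as a surface code. Indeed, $P(0)$ is then a PEPO of bounded bond dimension, and its range is spanned by the images of $g$ product vectors. The theorem extends to paths made of a bounded number of analytic pieces. We do not treat paths that are merely differentiable.

The form of \eqref{bound} cannot be improved, except for the value of $\alpha$; see Proposition \ref{lower}.

\medskip\noindent\textbf{Proposition.} \emph{There are paths satisfying i) and ii), with $g=D_0=1$, for which every PEPS within distance $\delta$ of the final ground state has $\log D\ge c\,(\ell/\log\ell)^{1/d}$, where $\ell=\log(N/\delta)$.}

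\medskip
The best exponent thus lies between $\frac1d$ and $\frac{2d+1}{2d+2}$. We do not determine it.

The proof has two ingredients. The first is a compression theorem: a Taylor coefficient of order $n$ of a nearest-neighbor circuit is a PEPO with $\log D$ about $n^{1/(d+1)}$, however unevenly its $n$ operations are distributed. Now let $m$ be of order $\log(N/\delta)$. The conjugation that takes $P(0)$ to $P(1)$ contains time evolutions over times $m$ on $m^d$ sites. These have $n\approx m^{d+1}$, so compression alone gains nothing. The second ingredient removes a power of $m$. In a ground state, the energy of a cube of side $m$ exceeds its minimum by only about $m^{d-1}$. On this part of the spectrum the evolution is close to a polynomial of degree $m\sqrt{m^{d-1}m^d}=m^{d+1/2}$. We make this replacement in a way that preserves the self-adjointness and the decay of the local generators, so that errors are not amplified.

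Sect.~\ref{sparse} contains the compression theorem. Sect.~\ref{flow} contains the low-energy replacement and the proofs of the two results above. Three technical lemmas are proved in Appendix \ref{app}.

\medskip\noindent\textbf{Notation}

\medskip\noindent
1) The letters $C,c$ denote positive constants that may change from line to line. They depend only on $d,q,R,\varrho,\Delta$ and on two parameters $l,\theta$, which are eventually chosen in terms of $\alpha$.

\medskip\noindent
2) A \emph{box} is a product of $d$ intervals. We write $[z^n]F$ for a Taylor coefficient of $F$, and $\one(K>E)$ for a spectral projection of $K$.

\medskip\noindent
3) Bond dimensions may vary from edge to edge, and $D$ is the largest of them. A PEPO is \emph{trivial} outside a box if there its bonds have dimension one and its matrices are identities. Bond dimensions multiply edge by edge under products. For a sum of PEPOs that are trivial outside one box, they add inside that box.

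\section{Sparse circuits and their compression}\label{sparse}

\subsection{Sparse circuits: Definitions and algebraic rules}

\begin{defn}
Let $X\subseteq\Lambda$ be a box with $2\le|X|\le S$. Attach to each site an ancilla $\mathbb C^S$ with a distinguished basis vector $|0\rangle$. A \emph{gate} is a polynomial $B\otimes B'+zW$ acting on the two ends of an edge of $X$, ancillas included. Here $B,B'$ are arbitrary one-site operators and $W$ is an arbitrary two-site operator. A \emph{circuit of size $S$} is a polynomial
\[
\sC(z)=\langle0\cdots0|\,g_T(z)\cdots g_1(z)\,|0\cdots0\rangle,\qquad 1\le T\le S,
\]
where the $g_u$ are gates. Its coefficients are operators on $\mathcal H_X$.
\end{defn}

Let $m$ be a large parameter. A number is \emph{moderate} if it is at most $\exp((\log m)^C)$. In this subsection and in Sect.~\ref{flow}, all circuits have moderate size. Each of the rules below may increase the constant $C$, but they will be nested only a bounded number of times.

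\begin{defn}
Let $n\ge0$ be a moderate integer. An operator $A$ on $\mathcal H_X$ has \emph{cost $n$} if $z^nA$ is a linear combination of moderately many circuits on $X$.
\end{defn}

There is no restriction on the size of the coefficients, since all identities in this section are exact.

\begin{lem}\label{rules}
\begin{enumerate}
\item[a)] A product of moderately many circuits is a circuit. An operator of cost $n$ has every moderate cost $n'\ge n$. Linear combinations of moderately many operators of cost $n$ have cost $n$. Costs add when two operators are multiplied.
\item[b)] If $|X|\le(\log m)^C$, every operator on $\mathcal H_X$ has cost $0$.
\item[c)] If $A$ has cost $n$ on $X$, then $1+z^{n'}A$ is a circuit for every moderate $n'\ge n+|X|$.
\end{enumerate}
\end{lem}

\begin{proof}
a) One-site operators and multiplication by $z$ are gates. To multiply circuits, concatenate them and project the ancillas onto $|0\rangle$ in between. The other statements follow.

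b) The operator is a linear combination of $q^{2|X|}$ product operators.

c) By a), we may write $z^{n'-|X|+1}A=\sum_{p=1}^{\bar p}\lambda_p\sC_p(z)$. Put $\lambda_0:=1$. Give each site a further register with basis $|0\rangle,\dots,|\bar p\rangle$, and map $|0\rangle$ to $\sum_{p\ge0}|p\rangle$. On each edge of a spanning tree of $X$ apply the gate
\[
|00\rangle\langle00|+z\sum_{p\ge1}|pp\rangle\langle pp|.
\]
All registers now hold the same value $p$, with weight $1$ if $p=0$ and $z^{|X|-1}$ otherwise. For each $p\ge1$, run through the gates $B\otimes B'+zW$ of $\sC_p$ and apply
\[
B^{(p)}\otimes B'^{(p)}+z\,W\otimes|pp\rangle\langle pp|,\qquad B^{(p)}:=B\otimes|p\rangle\langle p|+1\otimes(1-|p\rangle\langle p|).
\]
Finally map every $|p\rangle$ to $|0\rangle$, inserting the factor $\lambda_p$ at one site. The result is $1+z^{|X|-1}\sum_{p\ge1}\lambda_p\sC_p(z)$.
\end{proof}

The next lemma treats time-ordered exponentials with two complex coupling constants $\xi=(\xi_1,\xi_2)$. The extrapolation in the number of steps is in the spirit of multi-product formulas \cite{CW}.

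\begin{lem}\label{dyson}
Let $A_\nu(s)$ be moderately many polynomials of moderate degree, with values in the operators on $\mathcal H_X$. Let $n,k,w_\nu\in\mathbb N_0^2$ have moderate entries, with $w_\nu\ne0$. Suppose that $1+\lambda z^{n\cdot w_\nu}A_\nu(s)$ is a circuit for all $\nu$, $\lambda\in\mathbb C$ and $s\in[0,1]$. Then
\begin{equation}\label{coefficient}
[\xi^k]\ \mathcal T\exp\int_0^1\sum_\nu\xi^{w_\nu}A_\nu(s)\,ds
\end{equation}
has cost $n\cdot k$.
\end{lem}

\begin{proof}
Order the indices $\nu$ and consider the time-ordered product
\[
Y_p(\xi):=\prod_{j=1}^{p}\prod_\nu\Big(1+\frac1p\,\xi^{w_\nu}A_\nu(j/p)\Big).
\]
For moderate $p$ it has moderate degree in $\xi$, and $Y_p(\xi_1z^{n_1},\xi_2z^{n_2})$ is a circuit for every $\xi$. Averaging against $\xi^{-k}$ over roots of unity of sufficiently large moderate order shows that $[\xi^k]Y_p$ has cost $n\cdot k$.

Expand the $A_\nu$ in monomials. Then $[\xi^k]Y_p$ is a linear combination, with operator coefficients independent of $p$, of sums
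\[
p^{-h-a_1-\dots-a_h}\sum_{1\le j_1\le\dots\le j_h\le p}j_1^{a_1}\cdots j_h^{a_h},\qquad h\le k_1+k_2,
\]
in which some of the inequalities between the $j_i$ are strict. Summing one variable at a time shows that the inner sum is a polynomial in $p\ge1$ of degree at most $h+\sum a_i$. Hence $[\xi^k]Y_p$ is a polynomial in $1/p$ of moderate degree. Its constant term is its limit as $p\to\infty$, which is \eqref{coefficient}. By Lagrange interpolation, this term is a linear combination of the values at $p=1,2,\dots$, up to a moderate bound.
\end{proof}

\begin{cor}\label{powers}
Let $K$ be a sum of terms $h_y(s)$ with $B_y(R)\subseteq X$, where $|X|$ is moderate. A polynomial in $K$ of moderate degree $k$ has cost $(2R+1)^dk$.
\end{cor}

\begin{proof}
By Lemma \ref{rules} b) and c), $1+\lambda z^{(2R+1)^d}h_y(s)$ is a circuit. Apply Lemma \ref{dyson} to $e^{\xi_1K}$, and then use Lemma \ref{rules} a).
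\end{proof}

\subsection{The subdivision algorithm}\label{algorithm}

Fix a circuit $\sC$ of size $S$ and integers $2\le n\le S$, $l\ge1$. We shall cut each contribution to $[z^n]\sC$ into space-time pieces, by a rule that counts it exactly once. The spatial cuts are chosen by averaging, as in \cite{AKLV}.

We call $u\in\{1,\dots,T\}$ a \emph{slot}. Let $e(u)=\{x,y\}$ be the edge of $g_u$, and write
\[
g_u(z)=B^0_{u,x}\otimes B^0_{u,y}+z\sum_{\mu=1}^{(qS)^2}B^\mu_{u,x}\otimes B^\mu_{u,y}.
\]
A pair $(u,\mu)$ with $\mu\ne0$ is an \emph{event}. Expanding the gates gives $[z^n]\sC=\sum_{\mathbf k}\sC_{\mathbf k}$. Here $\sC_{\mathbf k}$ collects the terms with $k_e$ events on each edge $e$, and $\sum_ek_e=n$.

Set
\begin{equation}\label{b}
b:=\big\lceil((l+1)n)^{\frac1{l(d+1)}}\big\rceil .
\end{equation}
Given a shift $a\in\{0,\dots,b^l-1\}$ and $0\le j\le l$, the \emph{$j$-cubes} are the sets
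\[
(a,\dots,a)+b^jy+\{0,\dots,b^j-1\}^d,\qquad y\in\mathbb Z^d.
\]
Let $c_j(e):=b^i$, where $i\le j$ is the largest index for which $e$ joins two different $i$-cubes. An edge joins different $i$-cubes for a fraction $b^{-i}$ of the shifts, so the average of $c_l(e)$ is at most $l+1$. For each $\mathbf k$ there is therefore a shift with
\begin{equation}\label{good}
\sum_ek_ec_l(e)\le b^{l(d+1)}.
\end{equation}
Let $\chi_a(\mathbf k):=1$ if $\sum k_e=n$ and $a$ is the least such shift, and $\chi_a(\mathbf k):=0$ otherwise. Then
\begin{equation}\label{shifts}
[z^n]\sC=\sum_a\sum_{\mathbf k}\chi_a(\mathbf k)\,\sC_{\mathbf k}.
\end{equation}
From now on $a$ is fixed.

A \emph{state} of a site $x\in\mathbb Z^d$ consists of a basis index for its spin and ancilla (trivial if $x\notin X$), a counter in $\{0,\dots,S\}$ for each edge at $x$, and a flag in $\{0,1\}$. In slot $u$, with label $\mu$, the state evolves by the following transfer matrix.
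\begin{itemize}
\item If $x\in e(u)$, the operator $B^\mu_{u,x}$ acts on the basis index. Otherwise the index is kept.
\item If $x\in e(u)$ and $\mu\ne0$, the counter of $e(u)$ increases by one, overflow having weight zero, and the flag is set to $1$. Otherwise the counters are kept and the flag is set to $0$.
\end{itemize}

\begin{defn}
A \emph{$j$-port} is a tuple $\pi=(Q,I,\sigma,\sigma',\mathcal B)$. Here $Q$ is a $j$-cube, $I$ is a nonempty interval of slots, and $\sigma,\sigma'$ assign initial and final states to the sites of $Q$. The set $\mathcal B$ consists of events with distinct slots in $I$, whose edges have exactly one end in $Q$.

A \emph{filling} of $\pi$ chooses a label $\mu\ge0$ for every $u\in I$ with $e(u)\subseteq Q$, and chooses the states of the sites of $Q$ between consecutive slots. The labels on edges leaving $Q$ are prescribed by $\mathcal B$, absent slots having label $0$. The weight of a filling is the product of the transfer matrix entries over $Q\times I$. The \emph{amplitude} $\mathcal A(\pi)$ is the sum of these weights.
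\end{defn}

The \emph{load} $c(\pi)$ is the sum, over the edges $e$ meeting $Q$, of $c_j(e)$ times the increment of the counter of $e$ between $\sigma$ and $\sigma'$. The counter is read at the lexicographically first end of $e$ in $Q$. In any filling of nonzero weight, $c(\pi)$ is the sum of $c_j(e(u))$ over all events touching $Q$; in particular $|\mathcal B|\le c(\pi)/b^j$. Let $u$ be the last slot of $I$. We say that $\pi$ is
\begin{itemize}
\item \emph{admissible} if $c(\pi)\le2b^{j(d+1)}$ and $|\mathcal B|\le2b^{jd}$;
\item \emph{light} if $c(\pi)<b^{j(d+1)}$;
\item \emph{full} if some flag in $\sigma'$ equals $1$ and $c(\pi)-c_j(e(u))<b^{j(d+1)}\le c(\pi)$.
\end{itemize}
These three properties depend on the port alone.

\begin{defn}\label{subdivision}
Let $j\ge1$. A \emph{subdivision} of a $j$-port $\pi$ is a list of admissible $(j-1)$-ports with cubes in $Q$, ordered by cube and then by time, with the following properties.
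\begin{enumerate}
\item[a)] For each $(j-1)$-cube $Q'\subseteq Q$, the intervals of the ports with cube $Q'$ partition $I$. The final states of each of these ports are the initial states of the next. The first initial states and the last final states are those of $\pi$ on $Q'$.
\item[b)] For each $Q'$, all its ports but the last are full, and the last is full or light.
\item[c)] An event that occurs in the event set of $\pi$, or of a port in the list, occurs in exactly two of these sets.
\end{enumerate}
\end{defn}

\begin{lem}\label{recursion}
If $\pi$ is an admissible $j$-port and $j\ge1$, then
\begin{equation}
\mathcal A(\pi)=\sum_{(\pi_1,\dots,\pi_p)}\mathcal A(\pi_1)\cdots\mathcal A(\pi_p),
\end{equation}
where the sum runs over the subdivisions of $\pi$ with $p\le5b^{d+1}$.
\end{lem}

\begin{proof}
Take a filling of nonzero weight and a subcube $Q'$. Run through $I$, adding $c_{j-1}(e(u))$ for every event that touches $Q'$. As soon as the sum reaches $b^{(j-1)(d+1)}$, end the current interval and reset the sum. Restricting the filling to the resulting pieces gives ports together with fillings. The ports satisfy a)--c), and they are admissible because $c_{j-1}\le b^{j-1}$. Condition b) permits no other choice of intervals.

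Conversely, take a subdivision and a filling of each of its ports. By a), an event on an edge between two subcubes can occur only in one port of each of them. An event on an edge leaving $Q$ can occur only in $\pi$ and in one port of the list. Condition c) therefore says that the labels agree. The states agree by a). Hence the fillings join to a filling of $\pi$, and the weights multiply. On terms of nonzero weight the two constructions are mutually inverse.

Every event touches at most two subcubes, and $c_{j-1}\le c_j$. In a nonzero term the loads of the $\pi_i$ thus add up to at most $2c(\pi)\le4b^{j(d+1)}$. So at most $4b^{d+1}$ ports are full. At most $b^d$ are light.
\end{proof}

\subsection{Sparse circuits: Bound on the bond dimension}

We now turn the recursion into a tensor network and lay it out on the lattice. The layout resembles the recursive ones of VLSI theory \cite{BL}. Its essential feature is that an amplitude need not be evaluated near the cube to which it refers.

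\begin{thm}\label{compression}
Let $\sC$ be a circuit of size $S$ on $X$, let $l\ge1$, and let $2\le n\le\min(S,L^{d+1})$. Then $[z^n]\sC$ is a PEPO on $\Lambda$ with
\begin{equation}\label{width}
\log D\le C\,n^{\frac{1+1/l}{d+1}}(\log S)^3 .
\end{equation}
It is trivial outside the $Cn^{1/(d+1)}$-neighborhood of $X$.
\end{thm}

\begin{proof}
We use only the $l$-cubes that meet $X$, and their subcubes. A \emph{word} is a symbol from an alphabet of size $S^C$. It can hold a cube, an interval, a state, an event or a load. Every wire below carries one word. If tensors are assigned to sites and wires are routed along lattice paths, with at most $\gamma$ wires on each edge, we obtain a PEPO with $\log D\le C\gamma\log S$.

\emph{The network.} Encode an admissible $j$-port by $O(b^{jd})$ words in a unique way: list its states in a fixed order, and its events by increasing slot, padded with blanks. We construct a network $\mathcal N_j$ whose open wires carry such a string. Its value is $\mathcal A(\pi)$ on the code of an admissible port $\pi$, it is $1$ on the all-blank string, and it is $0$ otherwise.

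The network $\mathcal N_0$ is a single tensor. For $j\ge1$, the network $\mathcal N_j$ consists of $5b^{d+1}$ copies of $\mathcal N_{j-1}$ and a \emph{checker}. The checker reads the open wires of $\mathcal N_j$ and those of the copies. Its value is $1$ if it reads an admissible port, a subdivision of that port, and then blank strings, or if all strings are blank. Otherwise its value is $0$. By Lemma \ref{recursion}, $\mathcal N_j$ has the required values. By Lemma \ref{checker}, the checker can be built from $O(b^{jd+1}\log^2n)$ tensors with boundedly many wires each.

\emph{The layout.} We place $\mathcal N_j$ in a lattice cube of side $b^j$, with $O(1)$ open wires at each site. Put $5b$ copies of $\mathcal N_{j-1}$ in each of the $b^d$ subcubes, and spread the tensors of the checker and the open wires evenly. Each site is then an end of $O(b\log^2n)$ new wires. By Lemma \ref{routing}, the largest number $\gamma_j$ of wires on an edge satisfies
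\[
\gamma_0=0,\qquad\gamma_j\le5b\,\gamma_{j-1}+Cb^{j+1}\log^2n .
\]
Hence $\gamma_l\le C5^lb^{l+1}\log^2n$.

\emph{The top level.} In each $l$-cube $Q$ that meets $X$, place a copy of $\mathcal N_l$. Fix its cube word to $Q$ and its interval to $\{1,\dots,T\}$. For each pair of adjacent cubes, check that the two ports list the same events on the edges between them. Route the initial and final states of each site to that site. There, require that the initial counters and flag vanish and that the ancilla is $|0\rangle$ at both ends, and leave the two spin indices open. By Lemmas \ref{checker} and \ref{routing}, this adds $O(b^l\log^2n)$ wires per edge.

Finally, multiply by $\chi_a(\mathbf k)$, where $\mathbf k$ is read from the final counters. This factor depends only on $\sum k_e$ and on the left side of \eqref{good} for the $b^l$ shifts. These $b^l+1$ sums can be accumulated along a spanning tree of $X$, using $b^l+1$ wires per edge. If $\chi_a(\mathbf k)=1$, then \eqref{good} shows that all $l$-ports arising from a nonzero term of $\sC_{\mathbf k}$ are admissible. The network therefore equals $\sum_{\mathbf k}\chi_a(\mathbf k)\sC_{\mathbf k}$.

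The network may extend beyond $\Lambda$, by at most $b^l\le Cn^{1/(d+1)}\le CL$. Fold it into $\Lambda$ by reflections in the faces. This multiplies the number of wires per edge by at most a constant, and does not increase distances to $X$. Summing over $a$ as in \eqref{shifts} adds $\log b^l$ to $\log D$. With \eqref{b}, we obtain \eqref{width}.
\end{proof}

\section{Conjugation of $P(0)$ to $P(1)$ and its bond dimension}\label{flow}

This section has three parts. In Sect.~\ref{terms} we replace the local generators of the spectral flow by operators of low cost. In Sect.~\ref{boxes} we factorize the resulting conjugation over boxes and bound the cost of each factor. In Sect.~\ref{final} we prove the results announced in the introduction.

Fix $\theta\in[\frac34,1)$ and $e^{-L}\le\delta\le\frac12$. Put
\begin{equation}\label{parameters}
m:=\lceil6\log(N/\delta)\rceil,\qquad r_0:=(\log m)^2,
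\end{equation}
and let $r_*$ be the largest power of two with $r_*^\theta\le m$. Then $m<2r_*^\theta$, $m\le CL$ and $r_*\le CN$. We assume that $L$, and hence $m$, is sufficiently large.

\subsection{Spectral flow: Local generators at low energy}\label{terms}

We use the following known results.

\emph{Spectral flow} (\cite{HW}; \cite[Sect.~2]{BMNS}). There is a bounded real function $W$, depending only on $\Delta$, with $W(t)=O(e^{-|t|^\beta})$ for every $\beta<1$, which has the following property. Put
\[
G(s):=\sum_xG_x(s),\qquad G_x(s):=\int_{\mathbb R}W(t)\,e^{itH(s)}\,\dot h_x(s)\,e^{-itH(s)}\,dt .
\]
Then the unitary solution of $\dot U=iGU$, $U(0)=1$, satisfies $U(s)P(0)U(s)^*=P(s)$.

\emph{Lieb--Robinson bounds} (\cite[Sect.~3]{NSY}). Let $H_{x,r}:=\sum_{y\in B_x(r)}h_y$. There is $c_0\in(0,1]$ such that, for $O$ supported in $B_x(R)$ and $|t|\le c_0r$,
\begin{equation}\label{LR1}
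\|e^{itH}Oe^{-itH}-e^{itH_{x,r}}Oe^{-itH_{x,r}}\|\le C\|O\|e^{-cr}.
\end{equation}
Next, consider a continuous time-dependent self-adjoint interaction. Suppose that the norms of the terms whose supports contain two given sites at distance $u$ add up to at most $C(1+u)^{-d-1}e^{-u^\theta/4}$. Then its propagator $V$ between any two times in $[0,1]$ satisfies
\begin{equation}\label{LR2}
\|[V^*OV,O']\|\le CN^2\|O\|\,\|O'\|\,e^{-u^\theta/4}
\end{equation}
whenever the supports of $O$ and $O'$ are at distance at least $u>0$.

For $r=1,2,4,\dots,r_*$ define
\[
G_{x,r}:=\int_{|t|\le c_0r}W(t)\,e^{itH_{x,r}}\,\dot h_x\,e^{-itH_{x,r}}\,dt,\qquad F_{x,r}:=G_{x,r}-G_{x,r/2},
\]
with $G_{x,1/2}:=0$. By \eqref{LR1} and the decay of $W$, we have $\|G_x-G_{x,r}\|\le Ce^{-2r^\theta}$. Hence $F_{x,r}$ is self-adjoint, is supported in $B_x(r+R)$, and
\begin{equation}\label{decomposition}
\|F_{x,r}\|\le Ce^{-r^\theta},\qquad\Big\|G-\sum_x\sum_{r\le r_*}F_{x,r}\Big\|\le CNe^{-m}.
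\end{equation}

The lowest eigenvalue of $H_{x,r}(s)$ is Lipschitz in $s$, with constant $Cr^d$. Using a Bernstein polynomial, we find a real polynomial $\varepsilon_{x,r}(s)$ of degree at most $Cr^{2d}$ such that
\[
K_r(s):=H_{x,r}(s)-\varepsilon_{x,r}(s)
\]
has its lowest eigenvalue in $[0,2]$ for all $s\in[0,1]$. We omit $x$ from the notation $K_r$. The following estimates are a variant of those of Arad, Kuwahara and Landau \cite{AKL}.

\begin{lem}\label{energy}
There is a constant $\lambda>0$ such that, for $s\in[0,1]$ and $r=2,4,\dots,r_*$, each of the operators
\[
e^{\lambda K_r}P,\qquad e^{\lambda K_{r/2}}e^{-\lambda K_r},\qquad e^{\lambda K_r}F_{x,r}e^{-\lambda K_r}
\]
has norm at most $e^{Cr^{d-1}}$.
\end{lem}

\begin{proof}
Let $H'$ be any partial sum of the $h_y$, and let $O$ be supported in a ball of radius $R$. In a $k$-fold nested commutator of $H'$ with $O$, at most $Cj$ terms contribute at the $j$-th step. Its norm is thus at most $C^kk!\|O\|$. For small $\lambda$ it follows that
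\begin{equation}\label{imaginary}
\|e^{uH'}Oe^{-uH'}\|\le2\|O\|,\qquad|u|\le\lambda .
\end{equation}

Let $(H_1,H_2)$ be either $(H_{x,r},H)$ or $(H_{x,r/2},H_{x,r})$, and let $r'$ be $r$ or $r/2$ accordingly. Write $H_2=H_1+H_\partial+H_c$, where $H_\partial$ contains the terms of $H_2$ with $r'<|y-x|_\infty\le r'+2R$. There are $\kappa\le Cr^{d-1}$ such terms, and $H_c$ acts outside $B_x(r'+R)$. Put $H':=H_1+H_c$. Differentiating in $u$, and using \eqref{imaginary} and Gronwall's inequality, we get
\begin{equation}\label{boundary}
\|e^{uH'}e^{-uH_2}\|\le e^{2\lambda\kappa},\qquad\|e^{uH_2}e^{-uH'}\|\le e^{2\lambda\kappa},\qquad 0\le u\le\lambda .
\end{equation}
Let $e_1,e_2,e'$ be the lowest eigenvalues of $H_1,H_2,H'$. Then $e_2\le e'+\kappa$. The operators $H_1-e_1$ and $H'-e'$ commute, and $H_1-e_1\le H'-e'$. Therefore
\[
\|e^{\lambda(H_1-e_1)}e^{-\lambda(H_2-e_2)}\|\le e^{3\lambda\kappa}.
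\]
This gives the second estimate. It also gives the first, because $H-E_1\le1$ on the range of $P$.

For the third, take $(H_1,H_2)=(H_{x,r/2},H_{x,r})$. By \eqref{imaginary}, both $e^{\lambda H_2}G_{x,r}e^{-\lambda H_2}$ and $e^{\lambda H'}G_{x,r/2}e^{-\lambda H'}$ have norm at most $C$. By \eqref{boundary}, replacing $H'$ by $H_2$ in the latter costs a factor $e^{4\lambda\kappa}$.
\end{proof}

\begin{thm}\label{generators}
For $x\in\Lambda$ and $r=1,2,4,\dots,r_*$ there is an operator-valued polynomial $A_{x,r}(s)$ of degree at most $m^C$ such that, for $s\in[0,1]$:
\begin{enumerate}
\item[S1)] $A_{x,r}(s)$ is self-adjoint, is supported in $B_x(r+R)$, and has norm at most $Ce^{-r^\theta}$;
\item[S2)] $\|(A_{x,r}(s)-F_{x,r}(s))P(s)\|\le Ce^{-m}$;
\item[S3)] on $B_x(r+R)$, the operator $A_{x,r}(s)$ has cost $0$ if $r\le r_0$, and cost at most $C\,r\,r_*^{d-1/2}$ if $r>r_0$.
\end{enumerate}
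\end{thm}

\begin{proof}
We first construct operators $\widetilde A(s)$ satisfying S1)--S3), and then make them polynomial in $s$. For $r\le r_0$ we take $\widetilde A:=F_{x,r}$ and use Lemma \ref{rules} b). Let $r>r_0$, and write $F=F_{x,r}$.

\emph{Energy cutoff.} By Lemma \ref{energy}, there are constants $C_1\ge1$ and $C_2\ge9$ such that $E:=C_1(r^{d-1}+m)$ and $E':=C_2E$ satisfy
\begin{align}
&\|\one(K_r>E)P\|\le e^{-m},\qquad\|\one(K_r>E)FP\|\le e^{-m},\label{tail1}\\
&\|\one(K_{r/2}>E')\,\one(K_r\le9E)\|\le e^{-m}.\label{tail2}
\end{align}
Choose $v=C_3(r^d+m)\ge E'$ so that the spectra of $K_r$ and $K_{r/2}$ lie in $[0,v]$. Let $f_{t,E}$ be the polynomials of Lemma \ref{polynomial}, and put $\Pi:=f_{0,E}(K_r)$. This operator is self-adjoint, and $\|\Pi\|\le2$. By \eqref{tail1}, both $(1-\Pi)P$ and $(1-\Pi)FP$ have norm at most $Ce^{-m}$. Hence
\begin{equation}\label{sandwich}
\|(\Pi F\Pi-F)P\|\le Ce^{-m},\qquad\|\Pi F\Pi\|\le Ce^{-r^\theta}.
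\end{equation}

\emph{Replacement of the time evolution.} Let $K$ be $K_r$ or $K_{r/2}$. We have $\|\one(K_r>9E)\Pi\|\le2e^{-m}$. Together with \eqref{tail2}, this gives $\|\one(K>E')\Pi\|\le Ce^{-m}$. Therefore
\[
\|(e^{itK}-f_{t,E'}(K))\,\Pi\|\le Ce^{-m},\qquad|t|\le r .
\]
Define
\[
\widetilde A:=\Pi\,(\widetilde G_r-\widetilde G_{r/2})\,\Pi,\qquad\widetilde G_{r'}:=\int_{|t|\le c_0r'}W(t)\,f_{t,E'}(K_{r'})\,\dot h_x\,f_{-t,E'}(K_{r'})\,dt .
\]
Then $\widetilde A$ is self-adjoint and $\|\widetilde A-\Pi F\Pi\|\le Ce^{-m}$. Since $r^\theta\le m$, properties S1) and S2) follow from \eqref{sandwich}.

All the polynomials used have degree at most
\begin{equation}\label{degree}
Cr\sqrt{(r^{d-1}+m)(r^d+m)}\le C\,r\,r_*^{d-1/2},
\end{equation}
where we used $m\le2r_*^{d-1}$, valid for $d\ge2$. After integration over $t$, the operator $\widetilde A$ is a linear combination of at most $m^C$ products $\Pi K^j\dot h_xK^{j'}\Pi$, with $j,j'$ bounded by \eqref{degree}. Corollary \ref{powers} and Lemma \ref{rules} give S3).

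\emph{Dependence on $s$.} For every $r$, the function $\widetilde A(s)$ is holomorphic in a fixed ellipse with foci $0,1$, and is bounded there by $\exp(m^C)$. For $r\le r_0$ this follows from the definition of $G_{x,r}$. For $r>r_0$, $\widetilde A$ is a polynomial in $K_r(s)$, $K_{r/2}(s)$ and $\dot h_x(s)$ of degree at most $m^C$. Its coefficients do not depend on $s$, and they are bounded by $\exp(m^C)$, as are these three operators. Here we use that a polynomial of degree $k$ has coefficients at most $C^k$ times its supremum on $[0,1]$.

Let $A_{x,r}$ interpolate $\widetilde A$ at $m^{C'}$ Chebyshev points of $[0,1]$. By \eqref{bernstein}, the error on $[0,1]$ is at most $e^{-m}$ if $C'$ is large enough. Each $A_{x,r}(s)$ is a real linear combination of the values of $\widetilde A$ at these points. Thus S1)--S3) are preserved.
\end{proof}

\subsection{Spectral flow: Conjugations associated with boxes}\label{boxes}

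For $Z\subseteq\Lambda$, let $A_Z(s)$ be the sum of the $A_{x,r}(s)$ with $B_x(r+R)\subseteq Z$. Let $U_Z(s)$ be the unitary solution of $\dot U_Z=iA_ZU_Z$, $U_Z(0)=1$. When the argument of $U$ or $U_Z$ is omitted, it is $s=1$. We have
\[
\frac d{ds}\,U_\Lambda(s)^*U(s)P(0)=iU_\Lambda(s)^*\,(G(s)-A_\Lambda(s))P(s)\,U(s).
\]
Hence \eqref{decomposition} and S2) imply
\begin{equation}\label{comparison}
\|(U_\Lambda-U)P(0)\|\le CN^2e^{-m}.
\end{equation}
From here on, no information on energies is needed.

Cut $\Lambda$ into \emph{cells} by a grid of mesh $100r_*$. The next lemma is the decomposition of Haah, Hastings, Kothari and Low \cite{HHKL}, adapted to our generator.

\begin{lem}\label{layers}
Up to an error $CN^5e^{-m}$ in norm, $U_\Lambda$ is a product of $3^d$ layers. Each layer is a product of operators $U_Z$ or $U_Z^*$ over disjoint boxes $Z$, each of which is a union of cells and has sides at most $200r_*$.
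\end{lem}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be disjoint, with $\mathrm{dist}(Z_1,Z_3)\ge100r_*$. We abbreviate $Z_1\cup Z_2$ by $12$, and so on. No term meets both $Z_1$ and $Z_3$, so
\[
A':=A_{123}-A_{12}=A_{23}-A_2 .
\]
The unitaries $U_{12}(s)^*U_{123}(s)$ and $U_2(s)^*U_{23}(s)$ are generated by $U_{12}(s)^*A'(s)U_{12}(s)$ and $U_2(s)^*A'(s)U_2(s)$, respectively. By Duhamel's formula, these generators differ in norm by at most
\[
\sup_{s'\le s}\big\|[A_{12}(s')-A_2(s'),\,V^*A'(s)V]\big\|,\qquad V=U_2(s)U_2(s')^* .
\]
The operators $A_{12}-A_2$ and $A'$ have norm at most $CN$, and their supports are at distance at least $90r_*$. By S1), the bound \eqref{LR2} applies. Since $(90r_*)^\theta/4\ge m$, we obtain
\begin{equation}\label{split}
\|U_{123}-U_{12}U_2^*U_{23}\|\le CN^4e^{-m}.
\end{equation}
The same holds with $1$ and $3$ exchanged.

Now cut $\Lambda$ into consecutive slabs $Z_1,\dots,Z_k$ along the grid in one direction. Applying the two versions of \eqref{split} alternately replaces $U_\Lambda$, for $k\ge2$, by
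\[
\prod_{j<k,\ j\text{ odd}}U_{Z_j\cup Z_{j+1}}\ \prod_{1<j<k}U_{Z_j}^*\ \prod_{j<k,\ j\text{ even}}U_{Z_j\cup Z_{j+1}} .
\]
Repeat this for each factor in each of the remaining directions. In total \eqref{split} is used at most $3^dN$ times.
\end{proof}

\begin{lem}\label{boxcost}
Let $Z$ be a box with sides at most $200r_*$. There is an operator $M_Z$ on $\mathcal H_Z$ of cost at most $Cr_*^{d+1/2}$ such that $\|M_Z-U_Z\|\le Cr_*e^{-m}$.
\end{lem}

\begin{proof}
Introduce complex couplings by setting
\[
U_Z(\xi_1,\xi_2):=\mathcal T\exp\, i\!\int_0^1\Big(\xi_1\sum_{r\le r_0}A_{x,r}(s)+\sum_{r>r_0}\xi_2^{\,r}A_{x,r}(s)\Big)ds=\sum_{k,j\ge0}\xi_1^k\,\xi_2^j\,U_{k,j}.
\]
The sums in the exponent run over the pairs $(x,r)$ that occur in $A_Z$. This function is entire, and $U_Z(1,1)=U_Z$.

Let $y:=\exp(r_*^{\theta-1}/2)$, so that $y^r\le e^{r^\theta/2}$ for $r\le r_*$. For $|\xi_2|\le y$, the second sum has norm at most
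\[
Cr_*^d\sum_{r>r_0}e^{-r^\theta/2}\le1,
\]
by \eqref{parameters} and because $m$ is large. For $\xi_1=1$ the first sum is self-adjoint, so it does not contribute to the growth of the norm. Thus $\|U_Z(1,\xi_2)\|\le e$, and Cauchy's estimate gives
\[
\Big\|\sum_{j>4r_*}\sum_kU_{k,j}\Big\|\le\frac{e\,y^{-4r_*}}{y-1}\le Cr_*e^{-m}.
\]
For $|\xi_1|=2$ and $|\xi_2|=1$ we have $\|U_Z(\xi_1,\xi_2)\|\le e^{Cr_*^d}$, whence $\|U_{k,j}\|\le2^{-k}e^{Cr_*^d}$. If $C_4$ is large enough, the operator
\[
M_Z:=\sum_{j\le4r_*}\ \sum_{k\le C_4r_*^d}U_{k,j}
\]
therefore satisfies the claimed error bound.

By S3) and Lemma \ref{rules} c), there are integers $n_1\le Cr_0^d$ and $n_2\le Cr_*^{d-1/2}$ with the following property. For every $\lambda\in\mathbb C$, the polynomial $1+\lambda z^{n_1}A_{x,r}(s)$ is a circuit if $r\le r_0$, and $1+\lambda z^{n_2r}A_{x,r}(s)$ is a circuit if $r>r_0$. Here we used $|B_x(r+R)|\le Cr\,r_*^{d-1}$. By Lemma \ref{dyson}, $U_{k,j}$ has cost $n_1k+n_2j$. So $M_Z$ has cost at most
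\[
Cr_0^d\,r_*^d+Cr_*^{d+1/2}\le Cr_*^{d+1/2}.\qedhere
\]
\end{proof}

\subsection{Ground states: Upper and lower bounds on the bond dimension}\label{final}

\begin{thm}\label{main}
Assume i) and ii) of Sect.~\ref{models}, and let $\alpha>\frac{2d+1}{2d+2}$. There is a unitary $U$ with $UP(0)U^*=P(1)$ such that, for every $\delta\in[e^{-L},\frac12]$, some PEPO $M$ satisfies
\begin{enumerate}
\item $\|(M-U)P(0)\|\le\delta$ and $\|M\|\le1+\delta$;
\item its bond dimension is at most $\exp(C\log^\alpha(N/\delta))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the spectral flow. For bounded $L$ we can take $M=U$, so let $L$ be large. We may assume $\alpha<1$. Choose $\theta\in[\frac34,1)$ and $l$ such that
\begin{equation}\label{choice}
\frac{(1+1/l)(d+1/2)}{\theta(d+1)}<\alpha .
\end{equation}
Define $M$ by replacing $U_Z$ with $M_Z$, and $U_Z^*$ with $M_Z^*$, in Lemma \ref{layers}. There are at most $3^dN$ factors, so Lemma \ref{boxcost} gives $\|M-U_\Lambda\|\le CN^5e^{-m}\le C\delta/N$. Together with \eqref{comparison}, this proves the first statement.

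Each $M_Z$ has cost $n:=\lceil Cr_*^{d+1/2}\rceil\le Cm^{(d+1/2)/\theta}$. It is therefore a linear combination of moderately many coefficients $[z^n]\sC$, where the circuits have a moderate size $S\ge n$. By \eqref{choice} and $m\le CL$, we have $n\le L^{d+1}$. Theorem \ref{compression} shows that $M_Z$ is a PEPO with
\[
\log D\le n^{\frac{1+1/l}{d+1}}(\log m)^C\le Cm^\alpha ,
\]
and that it is trivial outside the $Cr_*$-neighborhood of $Z$. In each of the $3^d$ layers, an edge lies in a bounded number of these neighborhoods. This proves the second statement.
\end{proof}

The theorem of the introduction follows. A unit vector $\psi$ in the range of $P(1)$ equals $U\psi_0$ for a unit vector $\psi_0$ in the range of $P(0)$, and $M\psi_0$ is the required PEPS. For a path with a bounded number of analytic pieces, one multiplies the corresponding operators $M$ and uses $\|M\|\le1+\delta$.

We turn to the lower bound. In the example, colored pairs are created at a cut and carried away from it, as in the colored Motzkin chain \cite{MS}. The process runs on a whole block for the price of one unit of energy.

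\begin{prop}\label{lower}
Let $d\ge2$. There are $c,\Delta>0$ such that, for all large $L$ and all $\delta\in[e^{-L},\frac12]$, there is a linear path $H(s)$ with the following properties. It satisfies i) and ii) with $q=4$ and $R=\varrho=g=1$. The ground state of $H(0)$ is a product state. Every PEPS within distance $\delta$ of the normalized ground state of $H(1)$ has
\[
\log D\ge c\,(\ell/\log\ell)^{1/d},\qquad\ell=\log(N/\delta).
\]
\end{prop}

\begin{proof}
\emph{The model.} Let $2\le r\le L/2$. Pack $p\ge cN/r^d$ disjoint blocks of shape $2r\times r\times\dots\times r$ into $\Lambda$. A block consists of $r^{d-1}$ rows of length $2r$. Enumerate its $v=2r^d$ sites along a nearest-neighbor path $x_1,\dots,x_v$. The basis at a site is $|*\rangle$ (asleep), $|0\rangle$ (empty), and $|1\rangle,|2\rangle$ (occupied). Put $a_x:=1-|*\rangle\langle*|_x$ and
\[
H_0:=a_{x_1}+\sum_{i<v}(1-a_{x_i})\,a_{x_{i+1}} .
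\]
With a move $\phi\leftrightarrow\phi'$ we associate the operator $|\phi-\phi'\rangle\langle\phi-\phi'|$. Let $V\ge0$ be the sum of these operators over the following moves:
\begin{enumerate}
\item[a)] $|*\rangle\leftrightarrow|0\rangle$ at $x_i$, multiplied by $a_{x_{i-1}}(1-a_{x_{i+1}})$, with undefined factors omitted;
\item[b)] $|00\rangle\leftrightarrow\beta:=(|11\rangle+|22\rangle)/\sqrt2$ on the middle edge of each row;
\item[c)] $|j0\rangle\leftrightarrow|0j\rangle$, $j=1,2$, on all other edges of each row.
\end{enumerate}
The Hamiltonian of a block is $H_0+sV/2$. Sites outside the blocks carry the term $a_x$.

Let $\Omega$ be the state of a block in which all sites are asleep. Then $H_0\ge1-|\Omega\rangle\langle\Omega|$, $H_0\Omega=0$ and $\langle\Omega,V\Omega\rangle=1$. By the min-max principle, the lowest eigenvalue of the block lies in $[0,\frac12]$ and the next is at least $1$. After multiplication by a constant, i) and ii) hold. Let $\psi$ be the normalized ground state of a block at $s=1$. Since $\langle\psi,H_0\psi\rangle\le\frac12$, we have $|\langle\Omega,\psi\rangle|^2\ge\frac12$.

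\emph{A highly entangled component.} Consider the patterns in which the sites that are not asleep form an initial segment of the path, and each row has equally many occupied sites in its two halves. Associate a unit vector with each pattern by putting the $j$-th occupied sites to the left and to the right of each middle edge in the state $\beta$. These vectors are orthonormal and span an invariant subspace containing $\Omega$, and hence $\psi$. On this subspace $H_0$ is diagonal with entries at most $1$, and $-V$ generates the Markov chain in which each allowed move occurs at rate $1$. We may take the components of $\psi$ to be nonnegative. The eigenvalue equation and the Trotter formula give
\begin{equation}\label{markov}
\psi(\sigma)\ge2^{-1/2}e^{-2t}\,\langle\sigma,e^{-tV}\Omega\rangle,\qquad t\ge0,
\end{equation}
for every pattern $\sigma$.

The total jump rate is at most $2v$. So the chain passes in unit time from $\Omega$ to the pattern with all sites empty with probability at least $e^{-2v}/v!$. During a further time $2t$, the move a) at $x_v$ is not attempted with probability $e^{-2t}$. On this event the rows evolve independently. After occupied and empty sites are exchanged in its left half, a row is the symmetric exclusion process with $r$ particles on $2r$ sites. Its mixing time is $O(r^2\log r)$ \cite{Wi}. Thus, for $t=Cr^2\log r$, any two rows of its symmetric transition matrix $p_t$ are within $\frac12$ in total variation. By the Cauchy--Schwarz inequality,
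\[
p_{2t}(\zeta,\zeta')\ge4^{-r}\Big(\sum_{\zeta''}\min\{p_t(\zeta,\zeta''),p_t(\zeta',\zeta'')\}\Big)^2\ge4^{-r-1}.
\]
Let $\sigma_1$ be the pattern with all sites occupied. Using \eqref{markov} at time $1+2t$, and $d\ge2$, we find $\psi(\sigma_1)\ge\exp(-Cr^d\log r)$.

Projecting $\psi$ onto full occupation of the right half of the block gives $\psi(\sigma_1)\sigma_1$. Hence the reduced density matrix of the left half is bounded below by $\eta$ times a projection of rank $2^{r^d}$, where
\[
\eta:=2^{-r^d}\psi(\sigma_1)^2\ge\exp(-Cr^d\log r).
\]

\emph{Comparison with a PEPS.} Let $\phi$ be a PEPS with $\log_2D<r/(2d)$. On the left half of each block, its reduced density matrix has rank at most $D^{2dr^{d-1}}<2^{r^d}$. Let $\Theta$ be the product of the corresponding support projections, so that $\Theta\phi=\phi$. The full ground state $\Psi$ is a product over blocks, and therefore $\|\Theta\Psi\|^2\le(1-\eta)^p$. It follows that
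\[
\|\Psi-\phi\|^2\ge1-(1-\eta)^p\ge\tfrac12\min(1,p\eta).
\]
Take $r=\lfloor c'(\ell/\log\ell)^{1/d}\rfloor$ with $c'$ small. For large $L$ we have $2\le r\le L/2$ and $p\eta>2Ne^{-\ell}=2\delta$. The right side then exceeds $\delta^2$.
\end{proof}

\appendix
\section{Appendix}\label{app}

We recall Bernstein's theorem \cite[Theorem 8.2]{T}. Let $g$ be holomorphic and bounded by $M$ in the ellipse with foci $\pm1$ whose semi-axes add up to $\rho>1$. Let $g_k$ be its Chebyshev truncation, or its Chebyshev interpolant, of degree $k$. Then
\begin{equation}\label{bernstein}
\sup_{[-1,1]}|g-g_k|\le\frac{4M\rho^{-k}}{\rho-1}.
\end{equation}
Taking matrix elements extends this to operator-valued functions.

The square-root gain in the next lemma is the one exploited in low-energy Hamiltonian simulation \cite{ZS}.

\begin{lem}\label{polynomial}
Let $m\le E\le v\le m^C$ and $1\le r\le m^C$. For $|t|\le r$ there are polynomials $f_{t,E}$ of degree at most $Cr\sqrt{Ev}$, continuous in $t$, such that $f_{-t,E}=\overline{f_{t,E}}$ on $\mathbb R$ and, for $x\in[0,v]$,
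\begin{gather*}
|f_{t,E}(x)|\le2,\qquad|f_{t,E}(x)-e^{itx}|\le2e^{-m}\ \text{ if }x\le E,\\
|f_{t,E}(x)|\le2e^{-m}\ \text{ if }x\ge9E .
\end{gather*}
\end{lem}

\begin{proof}
Put $\sigma:=\sqrt{E/m}$ and define the even entire functions
\[
\chi(y):=\frac1{\sigma\sqrt\pi}\int_{-2\sqrt E}^{2\sqrt E}e^{-(y-u)^2/\sigma^2}du,\qquad g(y):=e^{ity^2}\chi(y).
\]
For real $y$, Gaussian tail bounds give $0\le\chi(y)\le\exp(-(|y|-2\sqrt E)_+^2/\sigma^2)$, and $1-\chi(y)\le e^{-m}$ if $|y|\le\sqrt E$. Moreover $|\chi(y+iy')|\le e^{y'^2/\sigma^2}\chi(y)$. For $|y'|\le\eta:=m/(r\sqrt E)$ we therefore have
\[
\log|g(y+iy')|\le2r\eta|y|+\frac{\eta^2}{\sigma^2}-\frac{(|y|-2\sqrt E)_+^2}{\sigma^2}\le4r\eta\sqrt E+r^2\eta^2\sigma^2+\frac{\eta^2}{\sigma^2}\le6m .
\]
Apply \eqref{bernstein} on $[-\sqrt v,\sqrt v]$, with $\rho=1+\eta/\sqrt v\in[1+m^{-C},2]$. The truncation of degree $Cm\sqrt v/\eta=Cr\sqrt{Ev}$ has error at most $e^{-m}$. It is even, and so has the form $f_{t,E}(y^2)$.
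\end{proof}

\begin{lem}\label{checker}
The checker of level $j$ in the proof of Theorem \ref{compression} is a network of $O(b^{jd+1}\log^2n)$ tensors, each with boundedly many wires. The check between adjacent $l$-cubes needs $O(b^{ld}\log^2n)$ such tensors.
\end{lem}

\begin{proof}
Call a function with boundedly many input and output words a \emph{node}, and identify it with the indicator tensor of its graph. Copying a word is a node. In an acyclic network of nodes the inputs determine all wires. Fixing the output to ``true'' thus gives a tensor network equal to the predicate computed. It remains to count nodes.

The checker reads $\nu=O(b^{jd+1})$ words. One pass through them, carrying a bounded number of words, does the following. It verifies the format of each code and the position of the blanks. It computes the loads and decides which ports are admissible, light or full. It checks the order of the cubes, the partition of $I$ in Definition \ref{subdivision} a), and condition b). Quantities such as $e(u)$ and $c_j(e)$ are functions of one word. The pass takes $O(\nu)$ nodes.

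For the remaining conditions, form a record (site, time, state) for every initial and final state of every port, including $\pi$. The time is $u-1$ at the start of slot $u$, and $u$ at its end. Form also a record for every occurrence of an event. The matching of states in a), together with c), says that each nonblank record occurs exactly twice. Sort the $O(\nu)$ records by Batcher's network \cite{Ba}, which has $O(\nu\log^2\nu)$ comparators, and test this in a second pass. Since $\log\nu\le C\log n$, the first claim follows. For adjacent $l$-cubes, apply the same test to the events on the edges between them.
\end{proof}

The last lemma is the standard off-line routing scheme for product graphs \cite{AB}.

\begin{lem}\label{routing}
Suppose that each site of a box with sides at most $w$ is the source of at most $p$ wires and the target of at most $p$ wires. Then the wires can be routed inside the box with at most $2pw$ of them on each edge.
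\end{lem}

\begin{proof}
Let $w_1$ be the side in the first direction. Form the bipartite multigraph in which each wire joins the line in that direction through its source to the line through its target. Its degrees are at most $pw_1$, so by K\"onig's theorem it has a proper edge coloring with $pw_1$ colors. Assign $p$ colors to each of the $w_1$ transverse layers. Send each wire along its source line to the layer of its color, within that layer to its target line, and along that line to its target. An edge in the first direction carries at most $2pw_1$ wires. Within a layer, each site is the source of at most $p$ wires and the target of at most $p$ wires. The claim follows by induction on the dimension.
\end{proof}

\end{document}
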